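\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title[Finite Braid Images]{Finite Braid Images and Commuting Perfect Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20C15, 20C25}
\begin{abstract}
We give short proofs, in sharper form, of the theorems of Larsen and Rowell on finite images of representations of $B_n$ of exponential degree and on representations of linear degree.
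\end{abstract}
\maketitle

\section{Introduction}

In this paper, we use commuting perfect subgroups of the braid group $B_n$ to give an elementary proof of the main theorem of Larsen and Rowell \cite{LR}. The subject began with the finite braid group images found in Hecke algebras by Jones \cite{J} and by Birman and Wajnryb \cite{BW}, which involve symmetric and symplectic groups. Larsen and Rowell showed that these examples are typical. By \cite[Theorem~4.5]{LR}, if a unitary representation of degree at most $c^n$ has finite image and $n$ is large, then each minimal non-solvable quotient of the image is either of permutation type or of the form $H^k\rtimes\Z/m\Z$. Here $H$ is a classical group of rank comparable to $n$ over a field of bounded order, and $k$ is bounded. We recover this in Theorem~\ref{t:images}, with $k=1$ and without assuming unitarity.

The proof in \cite{LR} bounds the rank from below by an induction on algebraic groups, using the classification of their maximal subgroups and the component groups of centralizers. It bounds the rank from above using non-abelian cohomology and the Landazuri--Seitz estimates \cite{LS}. We replace the first argument by a count of composition factors (Proposition~\ref{p:degree}) and the second by a count of characters of a $p$-group (Lemma~\ref{l:affine}). Like \cite{LR}, we need the list of finite simple groups. Everything else we quote is textbook material.

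Two assertions of the theorem need more argument than they receive in the arXiv version of \cite{LR}, to which our numbering refers. The splitting is assumed there. The bound on $k$ is inferred from the bound on the degree, although the least faithful degree of $H^k$ grows only linearly with $k$. We deduce both from Theorem~\ref{t:extend}, which extends small projective representations of the commutator subgroup $B_n'$ to $B_n$.

The same method applies to the second result of \cite{LR}, on irreducible unitary representations of degree $O(n)$. Complex irreducible representations of degree at most $n$ were classified by Formanek, Lee, Sysoeva, and Vazirani \cite{F,FLSV}. Sysoeva conjectured \cite{S1} that degree $n+k$ does not occur for fixed $k\ge1$ and large $n$, and she proved this for $k=1$ \cite{S2}. Theorem~\ref{t:degrees} excludes all degrees from $n+1$ to about $n^2/25$, over any algebraically closed field. (For mapping class groups in a quadratic range, see Brevidelli \cite{B}.) The proof of Theorem~\ref{t:images} does not depend on this result and uses only Sections~\ref{s:braid} and~\ref{s:exp}.

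\section{Braid Groups}\label{s:braid}

In this section we study projective representations of $B_n'$ over an arbitrary field $F$. Lemma~\ref{l:perfect} goes back to Gorin and Lin \cite{GL}. The count in Proposition~\ref{p:degree} is the one used by Kionke and Schesler \cite{KS} for direct products of non-solvable groups. Both proofs are short, so we give them.

We regard $B_n$ as the braid group of the points $1,\ldots,n\in\C$, and write $x_i$ for the half-twist on the segment $[i,i+1]$. Conjugation by $x_1\cdots x_{n-1}$ takes $x_i$ to $x_{i+1}$ for $i\le n-2$. The abelianization of $B_n$ is generated by any half-twist.

\begin{lemma}\label{l:perfect}
If $n\ge5$, then $B_n'$ is perfect and is generated by the $B_n'$-conjugates of any one element $x_ix_{i+1}^{-1}$.
\end{lemma}

\begin{proof}
The elements $x_ix_{i+1}^{-1}$ are conjugate in $B_n$, so each has normal closure $B_n'$ in $B_n$. As $x_1x_2^{-1}$ commutes with $x_4$, each commutes with some half-twist $y$. Since $B_n=B_n'\langle y\rangle$, its $B_n$-conjugates are $B_n'$-conjugates. In particular, $x_1x_2^{-1}$ generates $B_n'/B_n''$. Thus $B_n/B_n''$ is generated by the commuting elements $x_1x_2^{-1}$ and $x_4$, and so $B_n''=B_n'$.
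\end{proof}

Let $V$ be a finite-dimensional $F$-vector space and $\pi\colon B_n'\to\PGL(V)$ a homomorphism. For a perfect subgroup $P\subset B_n'$, let $\tilde P\subset\GL(V)$ be the commutator subgroup of the inverse image of $\pi(P)$. This group is perfect, maps onto $\pi(P)$, and is unchanged by extension of scalars. If the image of $g\in\GL(V)$ commutes with $\pi(P)$, then $g$ commutes with $\tilde P$, because $s\mapsto[g,s]$ is a homomorphism $\tilde P\to F^\times$.

\begin{prop}\label{p:degree}
If $n\ge5$ and $\pi$ is non-trivial, then $\dim V\ge2\lfloor n/5\rfloor$.
\end{prop}

\begin{proof}
We may take $F$ algebraically closed. Disjoint blocks of five consecutive strands give $\lfloor n/5\rfloor$ commuting copies $L_i$ of $B_5'$. By Lemma~\ref{l:perfect}, the commuting perfect groups $\tilde L_i$ are non-trivial. Consider the composition factors of $V$ under $\prod_i\tilde L_i$. Each $\tilde L_i$ acts non-trivially on one of them, since a unipotent group is nilpotent. Every factor is a tensor product of irreducible representations of the $\tilde L_i$. If $j$ of these are non-trivial, the factor has dimension at least $2^j\ge2j$. Now sum over the factors.
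\end{proof}

For the rest of this section, $n\ge20$ and $t=\lfloor n/20\rfloor$.

\begin{prop}\label{p:disjoint}
Suppose $\dim V<16t^2$. Let $P$ and $M$ be commuting subgroups of $B_n'$, each isomorphic to $B_j'$ for some $j\ge10t$. Then
$$(z-1)(s-1)=0\qquad\text{for all }z\in\tilde M,\ s\in\tilde P.$$
\end{prop}

\begin{proof}
Again we take $F$ algebraically closed. A non-trivial irreducible representation of $\tilde P$ gives a non-trivial projective representation of $P$, so it has degree at least $4t$ by Proposition~\ref{p:degree}. The same holds for $\tilde M$. Hence on each composition factor of $V$ under $\tilde M\times\tilde P$, one of the two groups acts trivially.

Let $A_P\subset\End(V)$ be the span of the elements $s-1$. It is closed under multiplication, and $s\mapsto s-1$ is a homomorphism from the perfect group $\tilde P$ to the additive group $A_P/A_P^2$. Therefore $A_P^2=A_P$, and likewise $A_M^2=A_M$. The product $J=A_MA_P$ thus satisfies $J^2=J$. It kills every composition factor, so it is nilpotent, and $J=0$.
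\end{proof}

For $T\subset\{1,\ldots,n\}$, form a comb by joining a horizontal bar in the upper half-plane to each point of $T$ by a vertical segment. Let $B_T^+\cong B_{|T|}$ be the group of braids supported near this comb. Define $B_T^-$ in the same way using the lower half-plane. Divide $\{1,\ldots,n\}$ into consecutive intervals $T_0,T_1,T_2,T_3$, each with at least $5t$ points. For $\{a,b,c\}=\{1,2,3\}$, set
$$P_0=(B_{T_0}^+)',\qquad P_a=(B_{T_0\cup T_a}^+)',\qquad M_a=(B^-_{T_b\cup T_c})',$$
and let $y_a$ be a generator $x_i$ with $i,i+1\in T_a$.

\begin{lemma}\label{l:three}
For $\{a,b,c\}=\{1,2,3\}$, the group $P_a$ contains $P_0$ and commutes with $y_b$ and with $M_a$, and $y_by_c^{-1}\in M_a$. The groups $P_1,P_2,P_3$ generate $B_n'$.
\end{lemma}

\begin{proof}
The combs defining $P_a$ and $M_a$ are disjoint, and $y_b,y_c$ are half-twists in $B^-_{T_b\cup T_c}$. This gives the first sentence. The three groups $B^+_{T_0\cup T_a}=P_a\langle x_1\rangle$ together contain the half-twists on the upper arcs from $1$ to all other points, and these generate $B_n$. As $x_1$ normalizes each $P_a$, the subgroup of $B_n'$ generated by the $P_a$ is normal in $B_n$ with cyclic quotient. It is therefore $B_n'$.
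\end{proof}

\begin{thm}\label{t:extend}
Suppose $\Omega:=\widetilde{B_n'}$ acts irreducibly on $V$ and $1<\dim V<16t^2$. Then there exists $X\in\GL(V)$ such that
$$\pi(y_3py_3^{-1})=X\pi(p)X^{-1}\qquad\text{for all }p\in B_n'.$$
Moreover, $X$ preserves every sesquilinear or quadratic form that $\Omega$ preserves.
\end{thm}

\begin{proof}
For $0\le c\le 3$, let $U_c$ be the sum of the spaces $(s-1)V$ with $s\in\tilde P_c$. Then $U_0\subset U_c$, and $U_0\ne0$ by Lemma~\ref{l:perfect}. From now on, indices lie in $\{1,2,3\}$. The space $U_1+U_2+U_3$ is stable under every $\tilde P_b$, so it equals $V$.

By Proposition~\ref{p:disjoint}, $\tilde M_c$ acts trivially on $U_c$. So if $a,b,c$ are distinct, every lift of $\pi(y_ay_b^{-1})$ acts on $U_c$ by a scalar, and some lift in $\Omega$ acts as the identity. It follows that $\pi(y_3y_a^{-1})$ has a unique lift $g_a$ which is the identity on $U_0$, and that $g_a\in\Omega$. Now $g_a^{-1}g_b$ lifts $\pi(y_ay_b^{-1})$ and is the identity on $U_0$. It therefore is the identity on $U_c$ and commutes with $\tilde P_c$. Consequently
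$$X_c:=g_a|_{U_c},\qquad s':=g_asg_a^{-1}\quad(s\in\tilde P_c)$$
do not depend on the choice of $a\ne c$. If $s$ lifts $\pi(p)$ with $p\in P_c$, then $s'$ lifts $\pi(y_3py_3^{-1})$, because $y_a$ commutes with $p$. So the elements $s'$, for all $c$, generate an irreducible group.

Given $s\in\tilde P_b$ and $u\in U_c$, choose $a\notin\{b,c\}$. Then
\begin{equation}\label{glue}
(s'-1)X_cu=(s'-1)g_au=g_a(s-1)u=X_b(s-1)u.
\end{equation}
If $u_c\in U_c$ and $u_1+u_2+u_3=0$, then (\ref{glue}) shows that every $s'$ fixes $\sum_cX_cu_c$, so this vector is zero. Hence the $X_c$ are the restrictions of one linear map $X\colon V\to V$, and (\ref{glue}) says that $s'X=Xs$. The kernel of $X$ is a proper invariant subspace, so $X$ is invertible. The required identity now holds for $p$ in each $P_b$, and hence for all $p\in B_n'$.

Finally, a sesquilinear or quadratic form is determined by its restrictions to the spaces $U_b+U_c$. On each of these, $X$ agrees with some $g_a\in\Omega$.
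\end{proof}

\section{Representations of Small Degree}\label{s:small}

In this section, $F$ is algebraically closed and $\phi\colon B_n\to\GL(V)$ is an irreducible representation with
\begin{equation}\label{range}
1<\dim V<16\lfloor n/20\rfloor^2.
\end{equation}
We omit $\phi$ from the notation for the action. The division into cases in Theorem~\ref{t:degrees}, and the vectors used in each case, are adapted from Sysoeva \cite[Theorem~3.8 and \S5]{S1}. The new input is the following lemma.

\begin{lemma}\label{l:scalar}
There exists $\lambda\in F^\times$ such that $(x_i-\lambda)(x_j-\lambda)=0$ on $V$ whenever $|i-j|\ge2$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projectivization of $\phi|_{B_n'}$, so that $\tilde P=\phi(P)$, and define $U_c$ as in the last proof. As $\phi(B_n')\ne1$, we have $U_1\ne0$. For $a\ne c$, the operator $y_a$ preserves $U_c$, and by Proposition~\ref{p:disjoint} its restriction does not depend on $a$. Let $U_c^\lambda$ be the $\lambda$-eigenspace of this restriction, where $\lambda$ is chosen so that $U_1^\lambda\ne0$.

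For $s\in P_b$, using $y_a$ with $a\notin\{b,c\}$, we see that $(s-1)U_c^\lambda\subset U_b^\lambda$. So $\sum_cU_c^\lambda$ is stable under $B_n'$. It is stable under $B_n$, since $B_n=B_n'\langle y_a\rangle$ and $y_a$ preserves $U_c^\lambda$ for $a\ne c$. It therefore equals $V$, and the same inclusion gives $U_b=U_b^\lambda$. Thus $y_3-\lambda$ kills $U_1+U_2$, and $y_1-\lambda$ kills $U_3$. These operators commute, so their product is zero. Any two ordered pairs of disjoint arcs differ by a braid, so $(x_i,x_j)$ is conjugate to $(y_1,y_3)$.
\end{proof}

\begin{thm}\label{t:degrees}
If (\ref{range}) holds, then $n-2\le\dim V\le n$.
\end{thm}

\begin{proof}
Twisting by a character, we assume $\lambda=1$. Let $W_i=(x_i-1)V\ne0$. By Lemma~\ref{l:scalar}, $x_j$ fixes $W_i$ pointwise if $|i-j|\ge2$. By the braid relation, $x_ix_jW_i=W_j$ if $|i-j|=1$.

Suppose $W_j\subset W_1+\cdots+W_{j-1}$ for some $j\le n-2$. Then this sum is stable under $x_1,\ldots,x_j$ and fixed pointwise by $x_{j+1},\ldots,x_{n-1}$. So it is $V$, and $W_{j+1}=0$, which is false. Hence $\dim V\ge n-2$.

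For the upper bound, suppose first that $W_1\cap W_2=0$, so that $W_i\cap W_{i+1}=0$ for all $i$. Take $w_1\in W_1$ to be an eigenvector of $x_1$, with eigenvalue $\mu$, and put $w_{i+1}=x_ix_{i+1}w_i$. Then $w_i\in W_i$ and $x_iw_i=\mu w_i$. The vectors $w_{i+1}$ and $(x_{i+1}-1)w_i$ lie in $W_{i+1}$ and are congruent modulo $W_i$, so they are equal. This gives the first of the equations
$$x_{i+1}w_i=w_i+w_{i+1},\qquad x_iw_{i+1}=w_{i+1}-\mu w_i,$$
and the second follows on applying $x_i$. So $w_1,\ldots,w_{n-1}$ span an invariant subspace, which must be $V$.

Now suppose $W_1\cap W_2\ne0$, and let $E=\{w\in W_1: x_2w=w\}$. For $w\in E$, we have $x_1w=x_1x_2w\in W_1\cap W_2$. Conversely, if $v\in W_1\cap W_2$, then $x_2^{-1}v=(x_3x_2)^{-1}v$ lies in $W_3$ and is fixed by $x_1$. Thus $v$ is fixed by $x_2x_1x_2^{-1}=x_1^{-1}x_2x_1$, and $x_1v\in E$. So $E$ is non-zero and stable under $x_1^2$. An eigenvector $w\in E$ of $x_1^2$ spans a line stable under $\langle x_1^2,x_2,\ldots,x_{n-1}\rangle$. This is the stabilizer of the point $1$ in $B_n$ \cite{C}, which has index $n$. Hence $V$ is spanned by the $n$ vectors $x_{j-1}\cdots x_1w$, $1\le j\le n$.
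\end{proof}

Theorem~3.3 of \cite{LR} states that, for fixed $l$ and large $n$, an irreducible unitary representation of degree at most $ln$ either has degree $1$ or has degree between $kn-(k^2+3k-2)$ and $kn$ for a unique $k\le l$. These intervals are disjoint for large $n$, so Theorem~\ref{t:degrees} implies that statement and shows that only $k=1$ occurs.

\section{Finite Images in Exponential Degree}\label{s:exp}

In this section we prove the main theorem. The terminology is that of \cite{LR}.

\begin{defn}
A \emph{minimal quotient} of a finite group $G$ is a non-solvable quotient $\Gamma$ all of whose proper quotients are solvable. It is of \emph{permutation type} if $H^k\subset\Gamma\subset\Aut(H^k)$ for a simple alternating group $H$ and some $k\ge 1$.
\end{defn}

\begin{prop}\label{p:socle}
Let $n\ge5$, and let $\Gamma$ be a minimal quotient of a finite image of $B_n$. The image of $B_n'$ in $\Gamma$ is a minimal normal subgroup $H^k$ with trivial centralizer, where $H$ is a non-abelian simple group.
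\end{prop}

\begin{proof}
Let $S$ be a minimal normal subgroup of $\Gamma$. As $\Gamma/S$ is solvable, $S$ is not, so $S\cong H^k$. The quotient of $\Gamma$ by the centralizer of $S$ contains a copy of $S$, so this centralizer is trivial. The perfect group $B_n'$ dies in $\Gamma/S$, so $\Gamma'\subset S=S'\subset\Gamma'$.
\end{proof}

\begin{defn}
The simple groups $A_r(q)$, ${}^2A_r(q)$, $B_r(q)$, $C_r(q)$, $D_r(q)$, and ${}^2D_r(q)$ are said to be of \emph{classical type of rank $r$} over $\F_q$.
\end{defn}

We use the standard description of these groups \cite[Chapter~2]{KL}, counting $B_r(q)$ as $C_r(q)$ when $q$ is even. Such a group $H$ has a natural module $V$ over $\F_q$ or $\F_{q^2}$, of dimension $D\in\{r+1,2r,2r+1\}$. We only need the case $D\ge14$. Let $I$ be $\GL(V)$ in type $A_r$, and otherwise the isometry group of the non-degenerate Hermitian, alternating, or quadratic form on $V$. Its commutator subgroup $\Omega$ is perfect and absolutely irreducible. Its image $\bar I\subset\PGL(V)$ contains $H$ as the image of $\Omega$.

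\begin{lemma}\label{l:split}
If $H\subset\Gamma\subset\bar I$ and $\Gamma/H$ is cyclic, then $\Gamma\cong H\rtimes\Z/m\Z$ for some $m\ge1$.
\end{lemma}

\begin{proof}
In the symplectic case, $I=\Omega$. In the orthogonal case, $I/\Omega$ has exponent $2$, and every non-trivial coset contains an involution, namely a reflection or a product of two commuting reflections.

In the linear and unitary cases, it suffices to find a complement to $H$ in $\bar I$. The determinant identifies $I/\Omega$ with a cyclic group $\mu$ of order $e=q\mp1$, and $\bar I/H\cong\mu/\mu^D$ has order $\gcd(D,e)$. Write $e=e_1e_2$, where $e_1$ is the product of the maximal prime powers in $e$ that divide $D$, and put $f=\gcd(D,e_2)$. Then $\gcd(D,e)=e_1f$, and $D/f$ is prime to $e_2$. Let $\zeta_i\in\mu$ have order $e_i$. Let $\alpha=\mathrm{diag}(\zeta_1,1,\ldots,1)$ have size $D/f$. Let $\beta$ be a monomial matrix of size $f$ and determinant $\zeta_2$ whose non-zero entries lie in $\mu$ and whose permutation is an $f$-cycle. Then $\alpha\otimes\beta\in I$, where we use an orthonormal basis in the unitary case. Its $e_1f$-th power is scalar, and its determinant $\zeta_1^f\zeta_2^{D/f}$ generates $\mu$. So its image in $\bar I$ generates a complement.
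\end{proof}

The next lemma does the work of the Landazuri--Seitz bounds, and also of the reduction from an extension of a simple group to the group itself, for which one would ordinarily cite Feit and Tits \cite{FT}.

\begin{lemma}\label{l:affine}
Let $\F$ be a finite field. If a finite subgroup of $\GL_d(\C)$ has a homomorphism $f$ onto $\F\rtimes\F^\times$, then $|\F|\le d^2+1$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\F$, and let $R$ be a Sylow $p$-subgroup of $f^{-1}(\F)$. By the Frattini argument, $R$ is normalized by an element $g$ that maps to a generator of $\F^\times$. We may take $g$ of order prime to $p$. Shrink $R$ until it is minimal among $g$-stable subgroups with $f(R)=\F$. By Maschke's theorem, the surjection from the Frattini quotient $R/\Phi(R)$ to $\F$ splits $g$-equivariantly, so by minimality it is an isomorphism. Hence $R$ has exactly $|\F|-1$ linear characters of order $p$, and $\langle g\rangle$ permutes them transitively.

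Let $W$ be a non-trivial irreducible constituent of $R$ on $\C^d$. If $W$ is a linear character, some power of it has order $p$. It then has at least $|\F|-1$ conjugates under $\langle g\rangle$, all occurring in $\C^d$. Otherwise, as $R$ is a $p$-group, $W$ is induced from a normal subgroup of index $p$. So $W\cong W\otimes\chi$ for some $\chi$ of order $p$. Then $\chi$ occurs in $\End(\C^d)$, and so do all of its $|\F|-1$ conjugates.
\end{proof}

\begin{thm}\label{t:images}
For each constant $c$ there are positive constants $A$, $B$, $N$, and $Q$ with the following property. Suppose $n>N$, $d\le c^n$, and $\rho\colon B_n\to\GL_d(\C)$ has finite image $G$. Then each minimal quotient $\Gamma$ of $G$ is of permutation type or is isomorphic to $H\rtimes\Z/m\Z$, where $H$ is a simple group of classical type of rank $r$ over $\F_q$, with $q\le Q$ and $An\le r\le Bn$.
\end{thm}

\begin{proof}
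We may assume $c\ge1$. Let $H^k\subset\Gamma$ be as in Proposition~\ref{p:socle}, and suppose $H$ is not alternating. Projection to the first factor gives a surjection $\pi\colon B_n'\to H$. By Proposition~\ref{p:degree}, every non-trivial projective representation of $H$, over any field, has degree at least $2\lfloor n/5\rfloor$, which is at least $n/3$ for $n\ge24$. There are finitely many sporadic groups, and each exceptional group of Lie type has such a representation of degree at most $248$. So by the classification of finite simple groups, $H$ is of classical type for large $n$, and
$$D\ge n/3\ge14.$$

Put $s=\lfloor D/2\rfloor-3\ge D/4$. Then $\Omega$ contains $\SL_{s+2}(q)$. This is clear in the linear case, and in the other cases the group acts on two totally singular subspaces in duality. The matrices
$$\begin{pmatrix}a&b&0\\0&1&0\\0&0&\det a^{-1}\end{pmatrix},\qquad a\in\F_{q^s}^\times\subset\GL_s(q),\quad b\in\F_q^s,$$
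form a copy of $\F_{q^s}\rtimes\F_{q^s}^\times$ in $\SL_{s+2}(q)$. They all have $1$ as an eigenvalue, so this group embeds in $H$. It is therefore a quotient of a subgroup of $G$, and Lemma~\ref{l:affine} gives
$$q^{D/4}\le q^s\le d^2+1\le(2c)^{2n}.$$
As $D\ge n/3$ and $q\ge2$, we obtain $q\le Q:=(2c)^{24}$ and $D\le Bn$, where $B:=8\log_2(2c)$. Since $(D-1)/2\le r<D$, we have $An\le r\le Bn$ with $A:=1/7$.

For large $n$, we have $D\le Bn<16\lfloor n/20\rfloor^2$. So Theorem~\ref{t:extend} applies to $\pi\colon B_n'\to H\subset\PGL(V)$, and it yields an element $X\in I$. In particular, $y_3$ normalizes $\ker\pi$, which is thus normal in $B_n=B_n'\langle y_3\rangle$. Its image $H^{k-1}$ is normal in $\Gamma$, so $k=1$ by the minimality of $H^k$.

Both $\Gamma$ and $\bar I$ act faithfully on $H$ by conjugation, the first by Proposition~\ref{p:socle} and the second by Schur's lemma. The image of $\Gamma$ in $\Aut(H)$ is generated by $H$ and by $y_3$, which acts as $X$ does. So $\Gamma$ is isomorphic to the subgroup of $\bar I$ generated by $H$ and the image of $X$. Lemma~\ref{l:split} completes the proof.
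\end{proof}

This is \cite[Theorem~4.5]{LR} with $K=1$. The proof shows in addition that $\Gamma$ involves no field or graph automorphisms of $H$ beyond those induced by isometries of the natural module.

\section{An Application}

The \emph{corank} of a representation $\phi$ of $B_n$ is the rank of $\phi(x_1)-1$. Alongside her conjecture on degrees, Sysoeva \cite[Conjecture~1]{S1} proposed the following statement for $F=\C$.

\begin{cor}
If $k\ge3$ and $n$ is large in terms of $k$, then no irreducible representation of $B_n$ over an algebraically closed field has corank $k$.
\end{cor}

\begin{proof}
Such a representation $V$ is the sum of the spaces $(x_i-1)V$, so $3\le\dim V\le k(n-1)$, and (\ref{range}) holds for large $n$. In both cases of the proof of Theorem~\ref{t:degrees}, $x_1$ acts as $\lambda$ on all but the first two spanning vectors. Indeed, after twisting, the third vector lies in $W_3$: it is $w_3$ in the first case and $x_2x_1w=x_2x_3x_1w$ in the second. The later vectors are obtained from it by elements commuting with $x_1$. So $x_1-\lambda$ has rank at most $2$ in the original representation. If $\lambda=1$, then $k\le2$. If $\lambda\ne1$, then $k\ge\dim V-2\ge n-4$. Both are impossible.
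\end{proof}

\end{document}
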